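\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\let\div\relax
\DeclareMathOperator\div{div}
\newcommand\R{\mathbb R}
\newcommand\dd{\partial}
\newcommand\grad{\nabla}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The critical norm diverges in the mean]{The critical norm of a high-dimensional Navier-Stokes blowup diverges in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a solution of the Navier-Stokes equations in $\R^d$, $d\geq4$, blows up at time $T_*$. We prove that for every $q>2$ the average of $\|u\|_{L^d}^q$ over $[t,T_*)$ tends to infinity as $t\uparrow T_*$, as a full limit. We also bound the logarithmic measure of the set of times at which this average is below a given level, which removes one exponential from Palasek's regularity theorem. The limit holds locally at each singular point. For $d\geq5$ the threshold $q=2$ in the local result is sharp: we construct a finite-energy solution, unforced near a singular point, whose averages tend to zero for all $q<2$. In particular, the local form of Seregin's blowup criterion is false for $d\geq5$.
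\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations
\begin{equation}\label{ns}
\dd_tu-\Delta u+\div(u\otimes u)+\grad p=f,\qquad\div u=0
\end{equation}
in dimension $d\geq4$. The force $f$ is zero unless we say otherwise. A solution on $\R^d$ is \emph{classical} if it is smooth and all its derivatives lie in $L_t^\infty L_x^2$ on compact time intervals. The norm $\|u(t)\|_{L^d}$ is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and we ask how it behaves near a blowup time $T_*$.

For $d=3$, Escauriaza, Seregin, and \v Sver\'ak \cite{ess} showed that this norm is unbounded. Seregin \cite{seregin} strengthened the conclusion to
\begin{equation}\label{seregin}
\lim_{t\uparrow T_*}\|u(t)\|_{L^d}=\infty,
\end{equation}
and Albritton and Barker \cite{ab} proved \eqref{seregin} on every ball around a singular point. Tao \cite{tao} obtained a triple logarithmic rate along a sequence of times, and Barker and Prange \cite{bp} made Seregin's theorem quantitative. A recent preprint \cite{double} improves Tao's rate to a double logarithm.

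Less is known for $d\geq4$. Unboundedness of the norm is due to Dong and Du \cite{dongdu} and, in local form, to Dong and Wang \cite{dw}. Palasek \cite{pal} proved that a bound $A$ in $L_t^\infty L_x^d$ controls the solution by $\exp\exp\exp\exp(A^C)$, which gives a quadruple logarithmic rate along a sequence of times. He also pointed out that \eqref{seregin} is open in these dimensions. All three arguments rely on a bound that is uniform in time.

We prove a full limit for the averages
\[
M_q(t):=\left(\frac1{T-t}\int_t^T\|u(t')\|_{L^d(\R^d)}^q\,dt'\right)^{1/q},
\]
where $[0,T)$ is the interval on which $u$ is considered. The statement $M_q\to\infty$ becomes stronger as $q$ decreases. For $q=\infty$ it says that the norm is unbounded, while \eqref{seregin} would imply it for all $q>0$.

\begin{thm}\label{blowupthm}
Let $d\geq4$ and $q>2$. If a classical solution of \eqref{ns} blows up at $T=T_*$, then $M_q(t)\to\infty$ as $t\uparrow T_*$. More precisely, there is $C=C(d,q)$ such that for all $A\geq2$,
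\begin{equation}\label{logmeasure}
\int_0^{T_*}1_{\{M_q(t)\leq A\}}\frac{dt}{T_*-t}\leq\exp\exp(A^C).
\end{equation}
\end{thm}

By \eqref{logmeasure}, $M_q(t)\geq(\log\log\log\frac1{T_*-t})^c$ outside a set of times of logarithmic density zero. Theorem \ref{blowupthm} follows from a regularity theorem.

\begin{thm}\label{regularitythm}
Let $d\geq4$, $q>2$, $A\geq2$, and $0<T_1<T$. Let $u$ be a classical solution on $[0,T)$ with
\[
\int_0^{T_1}1_{\{M_q(t)\leq A\}}\frac{dt}{T-t}>\exp\exp(A^C),\qquad C=C(d,q).
\]
Then $|u(t,x)|\leq C(T-T_1)^{-1/2}$ whenever $T-t\leq C^{-1}(T-T_1)$. In particular, if $\|u\|_{L_t^\infty L_x^d}\leq A$, then
\[
\|\grad^ju(t)\|_{L^\infty}\leq\exp\exp\exp(A^{C(d,j)})\,t^{-\frac{1+j}2}.
\]
\end{thm}

The same method gives a local result. A point is \emph{singular} if $u$ is unbounded in every backward parabolic cylinder with vertex at that point.

\begin{thm}\label{localthm}
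Let $d\geq4$. Let $(u,p)$ be a smooth solution of \eqref{ns} on $[-1,0)\times B(2)$, with $p\in L_t^sL_x^1$ for some $s>1$. If $(0,0)$ is singular, then for every $q>2$,
\[
\lim_{t\uparrow0}\frac1{|t|}\int_t^0\|u(t')\|_{L^d(B(1))}^q\,dt'=\infty.
\]
\end{thm}

In three dimensions, \cite{ab} gives the local limit for every $q>0$. Our last theorem shows that from dimension five on, the restriction on $q$ is necessary.

\begin{thm}\label{examplethm}
Let $d\geq5$. There is a classical solution of \eqref{ns} on $[0,1)\times\R^d$, with $u(0)=0$ and a force $f$ that vanishes on $[0,1)\times B(2)$, such that:
\begin{enumerate}
\item[(i)] $u\in L_t^\infty L_x^2\cap L_t^2H_x^1\cap L_{t,x}^3$, $f\in L_t^1L_x^2$, and $p\in L^{3/2}([0,1)\times B(R))$ for every $R$;
\item[(ii)] the point $(t,x)=(1,0)$ is singular;
\item[(iii)] $u(t_j)\equiv0$ along a sequence $t_j\uparrow1$, and $M_q(t)\to0$ as $t\uparrow1$ for every $q<2$.
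\end{enumerate}
\end{thm}

\begin{remark}
Theorems \ref{localthm} and \ref{examplethm} settle the local problem for $d\geq5$ except at $q=2$, which we leave open. They do not decide \eqref{seregin} for unforced solutions on all of $\R^d$. They do show that for $d\geq5$, a proof of \eqref{seregin} would have to use the absence of forcing far from the singular point. Theorem \ref{examplethm} also differs from the recent blowup results with smooth forcing \cite{openai,leiren}. Our force vanishes near the singularity, but it is unbounded elsewhere.
\end{remark}

Let us explain the role of the exponent $2$. A vortex ring of radius $\ell$ survives for a time $\ell^2$, so it needs speed $\ell^{-2}$ to cross the unit ball. It then has energy $\ell^{d-4}$ and contributes $\ell^{2-q}$ to $\int\|u\|_{L^d}^qdt$. For $d\geq5$ and $q<2$ both quantities are small, so fine structures can be sent in from outside at almost no cost. For $q>2$ the second quantity is large.

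The positive results rest on an $\epsilon$-regularity criterion that rules out such structures (Proposition \ref{epsreg}). The difficulty is that a bound in $L_t^qL_x^d$ is not inherited by smaller cylinders, so the iterations over scales in \cite{dongdu,dw,pal} are unavailable. We stay at unit scale and iterate over frequencies instead. Using dissipation above a cutoff frequency is in the spirit of \cite{cs}. The criterion yields epochs of regularity of exponentially small length. This loss is of the same order as the loss in the annuli of regularity, so we can follow the Carleman scheme of \cite{tao} without the slices of \cite{pal}. Obtaining annuli from $\epsilon$-regularity is an idea of \cite{bp}.

For Theorem \ref{examplethm} we must follow a vortex ring of viscosity $\nu$ for $\nu^{\delta-1}$ turnover times. We combine an expansion to high order with Arnold's stability method, as Gallay and \v Sver\'ak did for three-dimensional rings \cite{gs1,gs2} and Dolce and Gallay did for planar dipoles \cite{dg}. In high dimensions the transported vorticity is singular on the axis and has no maximum principle. We therefore use Arnold's quadratic form only near the core, and an $L^1$ estimate elsewhere. After each ring has passed, we bring the fluid exactly to rest by the method of Lebeau and Robbiano \cite{lr}.

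The paper is organized as follows. Section \ref{prelim} fixes notation. Section \ref{tools} proves the $\epsilon$-regularity criterion and finds epochs and annuli of regularity. Section \ref{carleman} recalls two Carleman inequalities, and Section \ref{main} uses them to propagate a concentration to the final time. Section \ref{rings} constructs the rings. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Implied constants depend on $d$ and $q$. By H\"older's inequality it suffices to prove the positive results for $2<q\leq3$, and we set $q^*=q/(q-2)$. As in \cite{tao}, we write $A_j=A^{C_0^j}$, where $C_0$ is large in terms of $d,q$ and $A$ is large in terms of $C_0$. We let $B(r)=B(0,r)$ and $Q(r)=[-r^2,0)\times B(r)$. Our basic hypothesis on a cylinder $\mathcal Q$ is
\begin{equation}\label{H}
\|u\|_{L_t^qL_x^d(\mathcal Q)}\leq A,\qquad\|p\|_{L_t^{q/2}L_x^{d/2}(\mathcal Q)}\leq A^2.
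\end{equation}
The vorticity $\omega=\grad u-(\grad u)^t$ satisfies
\begin{equation}\label{vort}
\Delta u=\div\omega,\qquad|\dd_t\omega-\Delta\omega|\lesssim|u||\grad\omega|+|\grad u||\omega|.
\end{equation}

\subsection{Local multiplier estimates}\label{multipliers}

Let $P_{\leq K}$ have symbol $\varphi(\xi/K)$, where $\varphi$ is a smooth bump supported in $B(1)$ and equal to $1$ on $B(1/2)$. Put $P_{>K}=1-P_{\leq K}$. Consider $P_{\leq K}$, or $P_{>K}$ composed with a smooth homogeneous multiplier. Outside $B(K^{-1/2})$, its kernel and all derivatives of the kernel are $O_N(K^{-N})$ in $L^1\cap L^\infty$, for every $N$. Hence the Bernstein and Calder\'on-Zygmund inequalities for these operators can be localized to a ball. One enlarges the ball by $K^{-1/2}$ and accepts a pointwise error of $O_N(K^{-N})$ times a global norm of the input. The same applies to the inequality $\|P_{>K}g\|_2\lesssim K^{-1}\|\grad P_{>K}g\|_2$.

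\section{Tools for controlling concentrations}\label{tools}

\subsection{An $\epsilon$-regularity criterion}

\begin{prop}\label{epsreg}
There is $C=C(d,q)$ with the following property. Let $(u,p)$ be a smooth solution satisfying \eqref{H} on $Q(4)$. If $\|u\|_{L^2(Q(4))}\leq\epsilon\leq A^{-C}$, then $|\grad^ku|\leq\epsilon^{1/C}$ on $Q(1)$ for $0\leq k\leq3$.
\end{prop}

\begin{proof}
Let $g(t)=\|u\|_{L^d(B(4))}^2+\|p\|_{L^{d/2}(B(4))}$, so that $\|g\|_{L^{q/2}}\lesssim A^2$. Take a cutoff $\phi$ that equals $1$ on $Q(3)$ and vanishes near the parabolic boundary of $Q(4)$. Since $d/(d-2)\leq2$, the local energy identity gives
\[
\frac d{dt}\|\phi u\|_2^2+2\|\phi\grad u\|_2^2\lesssim\|u\|_{L^2(B(4))}^2+g\|\phi u\|_2.
\]
Integrating, we get $\|\phi u\|_{L_t^\infty L_x^2}\lesssim A^2$. By interpolation, $\|\phi u\|_{L_t^{q^*}L_x^2}\lesssim A^2\epsilon^{2/q^*}$. Integrating once more yields
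\begin{equation}\label{smallenergy}
\|u\|_{L_t^\infty L_x^2(Q(3))}+\|\grad u\|_{L^2(Q(3))}\leq\epsilon_1:=\epsilon^{1/(2q^*)}.
\end{equation}

Multiply $u$ and $p$ by a spatial cutoff supported in $B(3)$ and equal to $1$ on $B(5/2)$, and keep the same names. They still solve \eqref{ns} on $B(5/2)$. Define
\[
K_j=4^j,\qquad Q_j=Q(1+1/j),\qquad v_j=P_{>K_j}u,\qquad E_j=\|v_j\|_{L_t^\infty L_x^2(Q_j)}+\|\grad v_j\|_{L^2(Q_j)}.
\]
Fix a large $j$ and abbreviate
\[
K=K_j,\qquad S=P_{\leq K},\qquad v=v_j,\qquad b=v_{j-1},\qquad a=Su,\qquad a'=u-b.
\]
Then $v=(1-S)b$, $a-a'=Sb$, and $(1-S)(a'\otimes a')=0$. The radii of $Q_j$ and $Q_{j-1}$ differ by about $j^{-2}\gg K^{-1/2}$, so \S\ref{multipliers} applies between them. All resulting errors are pointwise $O_N(K^{-N}(1+g(t)))$, or products of $O_N(K^{-N})$ with quantities controlled by \eqref{H} and \eqref{smallenergy}. We call them negligible, and they are collected in the last term of \eqref{recursion} below.

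Up to negligible errors, $v$ is divergence-free on $B(2)$ and solves
\[
\dd_tv-\Delta v+\div(v\otimes v+H)+\grad\pi=0,
\]
where
\begin{align*}
H&=(1-S)(a\otimes a-a'\otimes a'+a\otimes v+v\otimes a)-S(v\otimes v),\\
\pi&=(1-S)p=(1-S)(-\Delta)^{-1}\div\div(b\otimes u+a'\otimes b).
\end{align*}
Let $B'\subset B''$ be concentric balls whose radii are evenly spaced between those of $Q_j$ and $Q_{j-1}$. Up to negligible errors, at each time,
\[
\|\pi\|_{L^{\frac{2d}{d+2}}(B')}+\||v|^2\|_{L^{\frac{2d}{d+2}}(B')}\lesssim\|u\|_d\|b\|_{L^2(B'')},
\]
\[
\|H\|_{L^2(B')}\lesssim\big(\|a'\|_{L^\infty(B'')}+K^{d/2}\|b\|_{L^2(B'')}\big)\|b\|_{L^2(B'')}.
\]
Now take a cutoff $\phi$ equal to $1$ on $Q_j$, supported in $B'$ and in the time interval of $Q_{j-1}$, with $|\grad\phi|^2+|\grad^2\phi|+|\dd_t\phi|\lesssim j^4$. Test the equation with $\phi^2v$. The cubic term and the pressure contribute only fluxes through $\grad\phi$. These are bounded by $j^2\|u\|_d\|b\|_{L^2(B'')}\|\phi v\|_{2d/(d-2)}$. By the Sobolev and Young inequalities, up to negligible errors,
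\[
E_j^2\lesssim\int\Big(j^4(1+\|u\|_d^2)\|b\|_{L^2(B'')}^2+\|H\|_{L^2(B')}^2\Big)dt,
\]
where the integral is over the time interval of $Q_{j-1}$.

On $B''$, the field $b$ is $O(E_{j-1})$ in $L_t^\infty L_x^2$ and $O(K^{-1}E_{j-1})$ in $L^2_{t,x}$. So it is $O(K^{-1/q^*}E_{j-1})$ in $L_t^{2q^*}L_x^2$. This gain is where we use $q>2$. H\"older's inequality in time gives
\begin{equation}\label{recursion}
E_j\lesssim\Big(Aj^2K^{-1/q^*}+K^{-1}\|a'\|_{L^\infty(Q_{j-1})}+K^{\frac d2-1}E_{j-1}\Big)E_{j-1}+A^{O(1)}K^{-3d}.
\end{equation}

Choose $j_0$ with $K_{j_0}\sim\epsilon_1^{-1/(3d)}$. By taking $C$ large, we make $K_{j_0}$ exceed any given power of $A$. We claim that $E_j\leq K_j^{-2d}$ for all $j\geq j_0$. For $j=j_0$ this follows from \eqref{smallenergy}. Suppose it holds up to $j-1$, and write
\[
a'=P_{\leq K_{j_0}}u+\sum_{i=j_0}^{j-2}P_{\leq K_{i+1}}v_i.
\]
The local Bernstein inequality gives $\|a'\|_{L^\infty(Q_{j-1})}\lesssim1$, and then \eqref{recursion} gives the claim for $j$. The same decomposition now shows that on $Q(1)$, for $k\leq3$,
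\[
|\grad^ku|\lesssim K_{j_0}^{3+d/2}\epsilon_1+\sum_{i\geq j_0}K_i^{3+d/2-2d}\lesssim K_{j_0}^{-1}.\qedhere
\]
\end{proof}

\subsection{Epochs and annuli of regularity}

In the rest of this section and in Section \ref{main}, $(u,p)$ is a smooth solution satisfying \eqref{H} on
\[
\mathcal Q_*=[-T_0,0)\times B(R_*),\qquad T_0=10^6d,\quad R_*=\exp(A_6).
\]
Spatial norms are taken over $B(R_*)$ unless indicated.

\begin{prop}[Epochs]\label{epochs}
There is $r\in[\exp(-A_4^2),A_4^{-2}]$ such that, for all $t_*\in[-16,0)$ outside a set of measure $A_2^{-1/2}$, we have $\|u(t_*)\|_d\leq A_2$ and
\[
|\grad^ku|\leq r^{-1-k}\quad\text{on }[t_*-r^2,t_*]\times B(R_*/4),\qquad0\leq k\leq3.
\]
\end{prop}

\begin{proof}
Let
\[
\Theta(t,r)=\sup_{|x|\leq R_*/2}r^{2-d}\int_{B(x,r)}|u(t)|^2,\qquad\eta=A_4^{-1}.
\]
Split the integral at the amplitudes $\eta/r$ and $1/(\eta r)$. The contribution of the largest amplitudes is at most a constant times $\min(\|u\|_d^2,\eta^{d-2}\|u\|_d^d)\leq\eta^{q-2}\|u\|_d^q$. Hence
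\[
\Theta(t,r)\lesssim\eta^2+\Big(\int_{\eta/r<|u|\leq1/(\eta r)}|u(t)|^d\Big)^{2/d}+\eta^{q-2}\|u(t)\|_d^q.
\]
For $r=\eta^{2i}$ with $1\leq i\leq A_4$, the amplitude ranges in the middle term are disjoint. Averaging over $i$, we find one such $r$ with $\int\Theta(t,r)dt\leq A_3^{-2}$.

Put $G=\|u\|_d^q+\|p\|_{d/2}^{q/2}$. By Fubini's theorem and Chebyshev's inequality, the following hold for $t_*$ outside a set of measure $A_2^{-1/2}$: both $G(t_*)$ and the mean of $G$ over $[t_*-16r^2,t_*]$ are at most $A_2$, and the mean of $\Theta(\cdot,r)$ over this interval is at most $A_3^{-1}$. Apply Proposition \ref{epsreg} at scale $r$ around each point of $\{t_*\}\times B(R_*/4)$, with $O(A_2)$ in place of $A$.
\end{proof}

\begin{prop}[Annuli]\label{annuli}
There is $R_-\in[e^{A_5},e^{A_2A_5}]$ such that, with $R_+=e^{A_5}R_-$,
\[
|\grad^ku|\leq A_1^{-1}\quad\text{on }[-T_0/2,0)\times\{2R_-\leq|x|\leq R_+/2\},\qquad0\leq k\leq3.
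\]
\end{prop}

\begin{proof}
Consider the annuli $e^{iA_5}\leq|x|\leq e^{(i+1)A_5}$ for $1\leq i\leq A_2$. Since $q\leq d$, on one of them the $L_t^qL_x^d$ norm of $u$ is $O(AA_2^{-1/d})$. Apply Proposition \ref{epsreg} on cylinders of unit size.
\end{proof}

\section{Carleman inequalities}\label{carleman}

We quote two inequalities of Tao \cite[Propositions 4.2 and 4.3]{tao}. Their versions in dimension $d$ are in \cite[Proposition 9]{p1} and \cite[Proposition 4.1]{pal}. Let $C_*$ be any sufficiently large constant depending on $d$. In both statements, $w$ is a smooth vector-valued function on the indicated region, with
\begin{equation}\label{diffineq}
|\dd_tw+\Delta w|\leq(C_*T)^{-1}|w|+(C_*T)^{-1/2}|\grad w|,
\end{equation}
and $\mathsf e=T^{-1}|w|^2+|\grad w|^2$.

\begin{prop}[Unique continuation]\label{uc}
Suppose \eqref{diffineq} holds on $[0,T]\times B(\varrho)$. If $\varrho^2\geq4000T$ and $0<t_1\leq t_0\leq T/(1000d)$, then
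\begin{multline*}
\int_{t_0}^{2t_0}\!\!\int_{B(\varrho/2)}\mathsf e\,e^{-|x|^2/4t}\lesssim e^{-\frac{\varrho^2}{1000t_0}}\int_0^T\!\!\int_{B(\varrho)}\mathsf e\\
+t_0^{d/2}\Big(\frac{3et_0}{t_1}\Big)^{O(\varrho^2/t_0)}\int_{B(\varrho)}|w(0,x)|^2t_1^{-d/2}e^{-|x|^2/4t_1}.
\end{multline*}
\end{prop}

\begin{prop}[Backward uniqueness]\label{bu}
Suppose \eqref{diffineq} holds on $[0,T]\times\mathcal A$, where $\mathcal A=\{r_-\leq|x|\leq r_+\}$ and $r_-^2\geq4C_*T$. Then
\[
\int_0^{T/4}\!\!\int_{10r_-\leq|x|\leq r_+/2}\mathsf e\lesssim_{C_*}e^{-\frac{r_-r_+}{4C_*T}}\Big(\int_0^T\!\!\int_{\mathcal A}e^{\frac{2|x|^2}{C_*T}}\mathsf e+e^{\frac{2r_+^2}{C_*T}}\int_{\mathcal A}|w(0,x)|^2\Big).
\]
\end{prop}

\section{Main proposition}\label{main}

\begin{prop}[Propagation to the final time]\label{trace}
Let $(u,p)$ be a smooth solution satisfying \eqref{H} on $\mathcal Q_*$, with $\sup_{Q(1)}|u|\geq1$. Then for every $t'\in[-A_2^{-1},0)$,
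\[
\int_{1\leq|x|\leq\exp(A_6)}|u(t',x)|^d\,dx\geq\exp(-\exp A_6).
\]
\end{prop}

\begin{proof}
\emph{Step 1: concentration in an epoch.} By Proposition \ref{epsreg}, $\|u\|_{L^2(Q(4))}\geq A_1^{-1}$. Since $q>2$, \eqref{H} implies that $\|u(t)\|_{L^2(B(4))}\gtrsim A_1^{-1}$ on a subset of $[-16,0)$ of measure $A_1^{-O(1)}$. Choose $t_*<t'$ in this subset for which Proposition \ref{epochs} holds.

On $B(A_3)$, the field $u(t_*)$ is the sum of $\Delta^{-1}\div(1_{B(A_3)}\omega(t_*))$ and a harmonic function. The mean value property gives
\[
\|u(t_*)\|_{L^2(B(4))}\lesssim A_3\|\omega(t_*)\|_{L^2(B(A_3))}+A_3^{-1}\|u(t_*)\|_d.
\]
The last term is at most $A_3^{-1}A_2$, so $\|\omega(t_*)\|_{L^2(B(A_3))}\geq A_3^{-2}$. In the epoch we have $|\dd_t\omega|\lesssim r^{-4}$. Setting $\tau=r^5$, we obtain
\begin{equation}\label{conc}
\|\omega(t)\|_{L^2(B(A_3))}\gtrsim A_3^{-2}\qquad\text{for }t_*-2\tau\leq t\leq t_*.
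\end{equation}

\emph{Step 2: propagation to the annulus.} Take $R_\pm$ from Proposition \ref{annuli}, and a point $x_*$ with $|x_*|=R:=200R_-$. Apply Proposition \ref{uc} to $\omega(t_*-t,x_*+x)$ with
\[
t_0=\tau,\qquad T=1000d\tau,\qquad\varrho=100R,\qquad t_1=\kappa\tau,
\]
where $\kappa$ is a small constant. Condition \eqref{diffineq} follows from \eqref{vort} and Proposition \ref{epochs}. Put $\sigma_*=\sup_{B(x_*,R/2)}|\omega(t_*)|$. Using \eqref{conc} on the left, we get
\[
A_3^{-4}e^{-R^2/\tau}\lesssim R^dr^{-6}e^{-10R^2/\tau}+(3e/\kappa)^{O(R^2/\tau)}\big(\sigma_*^2+r^{-4}e^{-R^2/(32\kappa\tau)}\big).
\]
For small $\kappa$, the terms not involving $\sigma_*$ can be absorbed. Thus $\sigma_*\geq\exp(-O(R_-^2/\tau))$. In the annulus of regularity, $\omega$ is Lipschitz in $(t,x)$ with constant $O(1)$. It follows that
\begin{equation}\label{lower}
\int_{t'-25}^{t'}\int_{40R_-\leq|x|\leq R_+/16}|\omega|^2\geq\exp(-O(R_-^2/\tau)).
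\end{equation}

\emph{Step 3: backward uniqueness.} Let $w(t,x)=\omega(t'-t,x)$, and let $\sigma$ be the supremum of $|\omega(t')|$ on $\{3R_-\leq|x|\leq R_+/3\}$. Suppose $4R_-\leq R'\leq R_+/8$, $R'\leq|x_0|\leq2R'$, and $0<t_0\leq50$. Apply Proposition \ref{uc} around $x_0$ with $T=1000dt_0$, $t_1=t_0$, and $\varrho=R'\sqrt{t_0}/100$. With $c=10^{-7}$, this gives
\[
\int_{t_0}^{2t_0}\!\!\int_{B(x_0,\sqrt{t_0})}(|w|^2+|\grad w|^2)\lesssim t_0^{d/2}\big(R'^de^{-cR'^2}+e^{O(R'^2)}\sigma^2\big).
\]
Sum over a covering of the shell by such balls, and over dyadic $t_0\geq e^{-R'^2}$. For the remaining times use $|w|+|\grad w|\lesssim1$. We find
\[
\int_0^{100}\!\!\int_{R'\leq|x|\leq2R'}(|w|^2+|\grad w|^2)\lesssim e^{-cR'^2/2}+e^{O(R'^2)}\sigma^2.
\]
Fix $C_*$ large compared with $1/c$. Apply Proposition \ref{bu} with $T=100$, $r_-=4R_-$, and $r_+=R_+/8$. It bounds the left side of \eqref{lower} by a constant times
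\[
e^{-c'R_-R_+}\big(1+e^{O(R_+^2)}\sigma^2\big)
\]
for some $c'>0$. Since $R_+/R_-=e^{A_5}\gg1/\tau$, we conclude that $\sigma\geq\exp(-O(R_+^2))$.

Finally, $|\grad\omega|\lesssim1$ in the annulus. Test $\omega(t')$ against a bump of radius comparable to $\sigma$, centered where the supremum is attained, and integrate by parts. This gives $\int|u(t')|^d\gtrsim\sigma^{3d}$ on the support of the bump, which proves the proposition.
\end{proof}

\section{Fast vortex rings}\label{rings}

Write $x=(x',z)\in\R^{d-1}\times\R$, and let $\|\cdot\|_X=\|\cdot\|_2+\|\cdot\|_\infty$. In this section, constants may depend on all parameters except the viscosity $\nu$.

\begin{prop}\label{ring}
Let $0<\delta<1$ and $k\geq1$. For small $\nu$, put $T=\nu^{\delta-1}$. There are a classical solution $U$ on $(-\infty,T+1]$ of the Navier-Stokes equations with viscosity $\nu$ and force $\mathbf f$, and a function $Z_a$ with $Z_a(0)=0$ and $Z_a'\sim1$, such that:
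\begin{enumerate}
\item[(i)] $U=0$ for $t\leq-1$, $\|U(t)\|_X\lesssim1$ for all $t$, and $\|U(T+1)\|_X\leq\nu^k$;
\item[(ii)] $\mathbf f=O(1)$, and its support is compact and lies in the set where $|x-Z_a(t)e_z|\lesssim1$ and $t\in(-1,1]\cup[T-1,T+1)$;
\item[(iii)] for $0\leq t\leq T$, we have $|U(t,x)|\gtrsim1$ at some $x$ with $|x-Z_a(t)e_z|\lesssim1$.
\end{enumerate}
\end{prop}

\subsection{Axisymmetric flows}

We consider velocities $u_re_r+u_ze_z$ whose components depend on $y=(r,z)$, where $r=|x'|$. From now on $\omega=\dd_zu_r-\dd_ru_z$ is the scalar vorticity. For a large constant $R$, define
\[
\rho=(r/R)^{d-2},\qquad h=\int_R^r\rho\,dr,\qquad\xi=\omega/\rho,\qquad\{\psi,\xi\}=\rho^{-1}(\psi_r\xi_z-\psi_z\xi_r).
\]
Let $\la\cdot,\cdot\ra$ be the inner product of $L^2(\rho\,dy)$. Then $(u_r,u_z)=\rho^{-1}(-\psi_z,\psi_r)$ with stream function $\psi=G\xi$, and the vorticity equation is
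\[
\dd_t\xi+\{G\xi,\xi\}=\nu L\xi,\qquad\rho L\xi=\Delta_y\omega+(d-2)\dd_r(\omega/r).
\]
Note that $\{h,\xi\}=\xi_z$.

The substitution $\psi=\sqrt\rho\,v$ turns $-\div_y(\rho^{-1}\grad\psi)=\omega$ into a resolvent equation on the hyperbolic plane. So the kernel of $G$ with respect to $\rho\,dy$ is
\begin{equation}\label{kernel}
\frac{\sqrt{\rho(r)\rho(\tilde r)}}{2\pi}\,\mathsf Q_{\frac d2-1}\Big(1+\frac{|y-\tilde y|^2}{2r\tilde r}\Big),
\end{equation}
where $\mathsf Q$ is the Legendre function of the second kind. This kernel is positive, symmetric, and homogeneous of degree $d-2$, and $\dd_zG$ is skew-symmetric. For $\xi\in C_c^\infty(\{r>0\})$, integration by parts gives
\[
\la L\xi,1\ra=\la L\xi,h\ra=\la L\xi,z\ra=0,\qquad\la G\xi,L\xi\ra=-\la\omega,\omega\ra.
\]
The integral of $|x-\tilde x|^{1-d}$ over the $(d-2)$-sphere corresponding to $\tilde y$ is $O(|y-\tilde y|^{-1})$. The Biot-Savart law therefore implies
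\begin{equation}\label{bs}
\|u\|_\infty\lesssim\|\omega\|_{L^1(dy)}^{1/2}\|\omega\|_\infty^{1/2}.
\end{equation}

\subsection{A stable steady ring}

Let $F_0(\sigma)=e^{-1/\sigma}$ for $\sigma>0$, and $F_0(\sigma)=0$ otherwise. For a weight $w\geq0$ write
\[
\|\zeta\|_w^2=\la\zeta,\zeta/w\ra,\qquad\mathsf A_w(\zeta)=\|\zeta\|_w^2-\la\zeta,G\zeta\ra.
\]
We construct a thin ring by perturbing a planar vortex, following the classical idea of \cite{fraenkel}.

\begin{lem}\label{steady}
For large $R$ there are a disc $D\Subset\{r>0\}$, constants $\lambda\in\R$ and $c_0>0$, and $\xi_0\in C_c^\infty(D)$ such that
\[
\xi_0=F_0(\Psi_0),\qquad\Psi_0=G\xi_0-\lambda-c_0h\qquad\text{on }D.
\]
The function $\Psi_0$ is less than $-6$ on $\dd D$, and its only critical point in $D$ is a positive nondegenerate maximum. There are $c,C>0$ such that, if $w\geq0$ is uniformly close to $w_0:=F_0'(\Psi_0)$, then every $\zeta$ supported in $D$ with $\|\zeta\|_w<\infty$ satisfies
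\begin{equation}\label{coercive}
c\|\zeta\|_w^2\leq\mathsf A_w(\zeta)+C\big(\la\zeta,1\ra^2+\la\zeta,h\ra^2+\la\zeta,z\ra^2\big).
\end{equation}
\end{lem}

\begin{proof}
Center the coordinates at $(R,0)$. Near $s=0$ we have $\mathsf Q(1+s)=-\frac12\alpha(s)\log s+\beta(s)$, with $\alpha,\beta$ analytic and $\alpha(0)=1$. So after subtracting a constant, \eqref{kernel} has the form $-\frac1{2\pi}a_R\log|y-\tilde y|+b_R$, where $a_R\to1$ and $b_R\to0$ in $C^\infty_{\rm loc}$ as $R\to\infty$. Also $\rho\to1$ and $h\to y_1$.

Consider first the limit $R=\infty$. Let $\Psi(s)$, $s=|y|$, be the radial solution of $-\Delta\Psi=F_0(\Psi)$ with $\Psi(0)=1$. It decreases to $-\infty$. Choose $D$ so that $\Psi<-7$ on $\dd D$, and put $w=F_0'(\Psi)$. We claim that $\mathsf A_w$ is positive definite on the functions orthogonal to $1,y_1,y_2$.

On the angular mode $m\geq1$, $G$ has the positive kernel $\frac1{2m}(s_</s_>)^m$. For $m=1$, the positive function $-\dd_sF_0(\Psi)$ is fixed by $wG$. By the Perron-Frobenius theorem, $\mathsf A_w\geq0$ on this mode, with equality only for the first derivatives of $F_0(\Psi)$. No nonzero combination of these derivatives is orthogonal to both $y_1$ and $y_2$. Comparing kernels, $\mathsf A_w$ is positive definite for $m\geq2$.

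For radial $\zeta$ of mean zero, put $M(s)=\int_0^s\zeta(s')s'ds'$. Then
\[
\mathsf A_w(\zeta)=2\pi\int\Big(\frac{M'^2}{ws}-\frac{M^2}s\Big)ds.
\]
Since $F_0/F_0'=\sigma^2$, the function $M_0=s^2F_0(\Psi)$ satisfies
\[
-\Big(\frac{M_0'}{ws}\Big)'-\frac{M_0}s=4\Psi|\Psi'|>0\qquad\text{where }s>0,\ \Psi>0.
\]
Writing $M$ as a multiple of $M_0$ gives $\mathsf A_w(\zeta)\geq8\pi\int\Psi|\Psi'|M^2/M_0\,ds$. This holds first for $M$ compactly supported in that interval, and then in general by density and Fatou's lemma. The claim follows.

Since $\sqrt wG\sqrt w$ is compact, the claim implies \eqref{coercive} for $R=\infty$. That inequality is stable under small changes of $w$, of the kernel, and of the three linear functionals. A constant added to the kernel can be absorbed into $C$.

For large $R$, solve
\[
\Psi_0=GF_0(\Psi_0)-\lambda-c_0h-bz
\]
for $(\Psi_0,\lambda,c_0,b)\in C(\bar D)\times\R^3$, while fixing the moments of $F_0(\Psi_0)$ against $1,h,z$ at their limiting values. The linearization at $R=\infty$ is Fredholm of index zero, and it is injective by the claim. The implicit function theorem applies. By elliptic regularity, $\Psi_0$ is smooth and tends to $\Psi$ in $C^2(\bar D)$.

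Testing $\{\Psi_0,\xi_0\}=0$ with $h$ gives $b\la\xi_0,1\ra=0$, so $b=0$. To find the sign of $c_0$, use the original coordinates and let $\Phi(\sigma)=\int_0^\sigma F_0$. Then $\la\xi_0,y\cdot\grad\Psi_0\ra=-d\la\Phi(\Psi_0),1\ra$. By the homogeneity of \eqref{kernel},
\[
c_0\la\xi_0,r\rho\ra=\tfrac{d-2}2\la\xi_0,G\xi_0\ra+d\la\Phi(\Psi_0),1\ra>0.\qedhere
\]
\end{proof}

We now fix $R$. Sets such as $\{\Psi_0>\sigma\}$ are always understood as subsets of $D$.

\subsection{The approximate solution}

Let $\mathcal X$ be the space of smooth functions $g$ supported in $\{\Psi_0\geq0\}$ such that, for each $n$, there is $m$ with $|\grad^ng|\lesssim_n\Psi_0^{-m}F_0(\Psi_0)$ where $\Psi_0>0$. It is closed under differentiation and under multiplication by smooth functions.

Let $P$ be the orthogonal projection in $L^2(\{\Psi_0>-6\},\rho\,dy)$ onto functions of $\Psi_0$. By the Morse lemma and the gradient flow, there are coordinates on this region in which $\Psi_0=\max\Psi_0-|Y|^2$. In these coordinates, $\{\Psi_0,\cdot\}$ is a smooth nonvanishing multiple of the angular derivative, and $P$ is a weighted angular average. Three facts follow. First, $P$ preserves Sobolev regularity and the space $\mathcal X$. Second, for $g\in\mathcal X$, $Pg$ is a smooth function of $\Psi_0$. Third, if $g\in\mathcal X$ and $Pg=0$, then $\{\Psi_0,\chi\}=g$ has a solution $\chi\in\mathcal X$.

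Let $s=\nu t$ be the slow time.

\begin{lem}\label{formal}
There are formal power series $\xi,\chi,F,c$ in $(s,\nu)$ such that, with $\Psi=G\xi-\lambda-ch$,
\begin{equation}\label{ansatz}
\xi=F(\Psi)+\nu\chi,\qquad\dd_s\xi+\{\Psi,\chi\}=L\xi.
\end{equation}
The leading terms of $\xi,F,c$ are $\xi_0,F_0,c_0$. The coefficients $\xi_{ij}$, $\chi_{ij}$, and $F_{ij}(\Psi_0)$ of $s^i\nu^j$ belong to $\mathcal X$.
\end{lem}

\begin{proof}
Temporarily subtract a term $bz$ from $\Psi$, where $b$ is another formal series. Impose $\la\xi_{ij},h\ra=\la\xi_{ij},z\ra=0$ for $(i,j)\neq(0,0)$. The equations for the coefficients are
\begin{gather*}
\xi_{ij}=F_{ij}(\Psi_0)+w_0(G\xi_{ij}-c_{ij}h-b_{ij}z)+\chi_{i,j-1}+\cdots,\\
i\xi_{ij}+\{\Psi_0,\chi_{i-1,j}\}=\cdots\qquad(i\geq1).
\end{gather*}
The dots are elements of $\mathcal X$ that are known from steps with smaller $i+j$. We proceed in order of increasing $i+j$, and then of increasing $j$, so that $\chi_{i,j-1}$ is also known. We set $\chi_{i,-1}=0$.

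If $i\geq1$, the second equation determines $P\xi_{ij}$. If $i=0$, we set $P\xi_{0j}=0$. Applying $1-P$ to the first equation leaves
\[
\xi_{ij}-w_0(1-P)(G\xi_{ij}-c_{ij}h-b_{ij}z)=g
\]
with a known $g\in\mathcal X$, together with the two moment conditions. This is a Fredholm problem of index zero for $((\xi_{ij}-g)/\sqrt{w_0},c_{ij},b_{ij})\in L^2\times\R^2$.

A solution $\zeta$ of the homogeneous problem has $P\zeta=0$. Hence it is orthogonal to $1,h,z$ and satisfies $\mathsf A_{w_0}(\zeta)=0$. By \eqref{coercive}, $\zeta=0$. Then $c_{ij}h+b_{ij}z$ is constant on closed curves, so both constants vanish. The problem is therefore solvable. By elliptic bootstrapping, $\xi_{ij}-g$ is $w_0$ times a smooth function, so $\xi_{ij}\in\mathcal X$. The remaining parts of the two equations determine $F_{ij}$ and $\chi_{i-1,j}$.

Finally, \eqref{ansatz} implies $\nu\dd_s\xi+\{\Psi,\xi\}=\nu L\xi$. Testing with $h$ gives $b\la\xi,1\ra=0$, so $b=0$.
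\end{proof}

Fix a large integer $K$. Truncate the series at a total degree larger than $(K+2)/\delta$, and denote the results by $\xi_a,\chi_a,F_a,c_a$. Put $\Psi_a=G\xi_a-\lambda-c_ah$. For $-1\leq t\leq T+1$ we have $|s|+\nu\lesssim\nu^\delta$. So in every $C^n(\bar D)$,
\begin{equation}\label{residual}
\dd_t\xi_a+\{\Psi_a,\xi_a\}-\nu L\xi_a=O(\nu^K),\qquad\xi_a=F_a(\Psi_a)+\nu\chi_a+O(\nu^K).
\end{equation}
Also $\Psi_a-\Psi_0=O(\nu^\delta)$ and $\dd_t\Psi_a=O(\nu)$.

Define on $D$ the weight
\[
w=F_a'(\Psi_a)+\nu^2,
\]
and let $\Lambda$ denote any fixed power of $\log(1/\nu)$. Distinguishing the cases $\sigma\gtrless(3\log\frac1\nu)^{-1}$, we see that for bounded $\sigma>0$,
\[
\sigma^{-m}F_0(\sigma)\lesssim\Lambda(F_0(\sigma)+\nu^3).
\]
The same case distinction gives $F_0(\Psi_0)\lesssim F_0(\Psi_a)+\nu^3$. Since $F_0\lesssim F_0'$ on bounded sets, we obtain $w\sim F_0'(\Psi_a)+\nu^2$ and $|\grad\chi_a|\lesssim\Lambda w$. Consequently
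\begin{equation}\label{weight}
\{\Psi_a,w\}=0,\qquad|\grad w|+\nu^{-1}|\dd_tw|\lesssim\Lambda w,\qquad|\grad\xi_a-w\grad\Psi_a|\lesssim\Lambda\nu\sqrt w.
\end{equation}
Moreover $w\to w_0$ uniformly as $\nu\to0$, so \eqref{coercive} applies.

\subsection{Stability}

\begin{proof}[Proof of Proposition \ref{ring}]
Let $Z_a=\int_0^tc_a\,dt$, and let $V$ be the velocity with vorticity $\rho\xi_a(t,r,z-Z_a)$. Its vorticity two-form is compactly supported and has mean zero. Hence $V=O(|x-Z_ae_z|^{-d})$ and $\|\grad V\|_1\lesssim1$.

Take $\theta\in C_c^\infty(-1,T+1)$ equal to $1$ on $[0,T]$, with uniformly bounded derivatives. The field $\theta V$ solves the vorticity equation with a compactly supported residual $g$. So it solves the Navier-Stokes equations with the compactly supported force $\tilde{\mathbf f}=e_z\int_r^\infty g\,dr$. By \eqref{residual}, this force is $O(\nu^K)$ on $[0,T]$.

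Obtain $\mathbf f$ from $\tilde{\mathbf f}$ by multiplying by a time cutoff that equals $1$ outside $[0,T]$ and vanishes on $[1,T-1]$. Let $U$ be the maximal classical solution with force $\mathbf f$ that starts from rest. It is axisymmetric and equals $\theta V$ for $t\leq0$. It suffices to show that $U$ exists up to time $T+1$, with $\|U-\theta V\|_X\leq\nu^k$.

\emph{Step 1: modulation.} For $0\leq t\leq T$, write the vorticity of $U$ in the frame centered at $Z(t)e_z$ as $\omega=\rho(\xi_a+\zeta)$. Here $Z(0)=0$ and $Z'=c_a+\beta$. Let $\vartheta$ be a smooth function of $\Psi_a$ that equals $1$ on $\{\Psi_a\geq-3\}$ and vanishes outside $\{\Psi_a>-4\}$. Put $\eta=\vartheta\zeta$. We determine $Z$ by the differential equation
\begin{equation}\label{beta}
\beta\la\xi_a,1\ra=\la\eta,\{\Psi_a,z\}\ra+\la\xi_a,\{G\eta,z\}\ra.
\end{equation}
In particular $|\beta|\lesssim\|\eta\|_w$.

Let $u'$ be the velocity with vorticity $\rho\zeta$, and let $\phi=G\zeta-\beta h$. We work on an initial time interval on which
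\begin{equation}\label{bootstrap}
\|u'\|_\infty+|\beta|\leq\nu,
\end{equation}
and we improve this bound. Under \eqref{bootstrap}, $U$ is bounded. The standard estimates for bounded mild solutions, applied to $U(\nu t,\nu x)$, give $\|\grad^nU\|_\infty\lesssim_n\nu^{-n}$. Also $|Z-Z_a|\leq\nu^\delta$, so the curl of the force is supported in $\{\Psi_a>-1\}$.

\emph{Step 2: confinement.} Let $\gamma$ be a smooth function of $\Psi_a$ with values in $[0,1]$. We take it equal to $0$ on $\{\Psi_a\geq-1\}$ and to $1$ outside $\{\Psi_a>-2\}$, including outside $D$. Put $\kappa=\nu^{-\delta/2}$. By \eqref{bootstrap}, the material derivative of $\gamma$ is $O(\nu)$.

Apply Kato's inequality to the equation for $\omega$ and test it with $e^{\kappa\gamma}$. The boundary term at $r=0$ is $-\nu(d-1)\int e^{\kappa\gamma}|\dd_r\omega|\,dz\leq0$. Thus
\[
\frac d{dt}\int e^{\kappa\gamma}|\omega|\,dy\lesssim\nu\kappa^2\int e^{\kappa\gamma}|\omega|\,dy+\nu^K.
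\]
To justify the computation at infinity, insert a factor $e^{-\varepsilon(1+|y|^2)^{1/2}}$ and let $\varepsilon\to0$. Since $\nu\kappa^2T=1$, the $L^1(dy)$ norm of $\omega$ outside $\{\Psi_a>-2\}$ is $O(e^{-\kappa})$.

Interpolating with the derivative bounds, $\zeta$ and $\grad\zeta$ are $O(\nu^\infty)$ on the support of $\grad\vartheta$. By \eqref{bs}, the velocity generated by $\zeta-\eta$ is also $O(\nu^\infty)$. Therefore
\begin{equation}\label{etaeq}
\dd_t\eta+\{\Psi_a+\phi,\eta\}+\{G\eta-\beta h,\xi_a\}=\nu L\eta+\mathcal E,
\end{equation}
where $\mathcal E=O(\nu^K)$ is supported in $\{\Psi_a\geq-4\}$.

\emph{Step 3: moments.} Test \eqref{etaeq} with $1$, $h$, and $z$. For $h$, use the skew-symmetry of $\dd_zG$. For $z$, use \eqref{beta} and \eqref{bootstrap}. This gives
\begin{equation}\label{moments}
\Big|\frac d{dt}\la\eta,1\ra\Big|+\Big|\frac d{dt}\la\eta,h\ra\Big|+\Big|\frac d{dt}\la\eta,z\ra\Big|\lesssim\nu^K+\nu\|\eta\|_w.
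\end{equation}

\emph{Step 4: Arnold's form.} Put $\Xi=\eta/w-G\eta$, so that
\[
\frac12\frac d{dt}\mathsf A_w(\eta)=\la\Xi,\dd_t\eta\ra-\frac12\la\eta^2,w^{-2}\dd_tw\ra.
\]
We have $\|\sqrt w\,\Xi\|_{L^2(D)}+\|G\eta\|_{H^1(D)}\lesssim\|\eta\|_w$. We now estimate each term using \eqref{weight}.

The term with $\dd_tw$ is $O(\Lambda\nu)\|\eta\|_w^2$. For the linear transport terms,
\[
\{\Psi_a,\eta\}+\{G\eta,\xi_a\}=w\{\Psi_a,\Xi\}+O(\Lambda\nu\sqrt w\,|\grad G\eta|).
\]
The product $\Xi w\{\Psi_a,\Xi\}$ equals $\{\Psi_a,w\Xi^2/2\}$, which integrates to zero over $\{\Psi_a>-5\}$. So these terms contribute $O(\Lambda\nu)\|\eta\|_w^2$. The modulation term is
\[
\beta\la\Xi,\dd_z\xi_a\ra=\beta\la\eta/w,\dd_z\xi_a-w\dd_z\Psi_a\ra=O(\Lambda\nu)\|\eta\|_w^2.
\]
By \eqref{bootstrap}, the nonlinear term is
\[
\la\Xi,\{\phi,\eta\}\ra=\tfrac12\la\eta^2,w^{-2}\{\phi,w\}\ra+\la\eta,\{\phi,G\eta\}\ra=O(\Lambda\nu)\|\eta\|_w^2.
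\]
For the viscous term, integration by parts gives
\[
\nu\la\Xi,L\eta\ra\leq-\nu\|\grad\eta\|_w^2+C\Lambda\nu\|\grad\eta\|_w\|\eta\|_w+C\Lambda\nu\|\eta\|_w^2\lesssim\Lambda\nu\|\eta\|_w^2.
\]
Finally, $w\gtrsim\nu^2$ gives $|\la\Xi,\mathcal E\ra|\lesssim\nu^{K-1}\|\eta\|_w$.

Let $Y$ be the supremum of $\|\eta\|_w$ over the interval under consideration. Integrate in time, and use \eqref{coercive}, \eqref{moments}, and $\eta(0)=0$. We get
\[
Y^2\lesssim\Lambda\nu^\delta Y^2+\nu^{K-2}Y+\nu^{2K-2},
\]
so $Y\lesssim\nu^{K-2}$. By Step 2 and \eqref{bs}, $\|u'\|_\infty+|\beta|\lesssim\nu^{(K-3)/2}$. This improves \eqref{bootstrap} if $K\geq6$. Hence $U$ exists on $[0,T]$. Since $|Z-Z_a|\lesssim\nu^{K-3}$, we also have $\|U-V\|_\infty\lesssim\nu^{(K-3)/2}$ there.

\emph{Step 5: conclusion.} Put $W=U-\theta V$. On $[0,T]$, the energy identity for $W$ gives
\[
\frac d{dt}\|W\|_2^2\lesssim\|\grad V\|_1\|W\|_\infty^2+\nu^K\|W\|_\infty,
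\]
so $\|W\|_2^2\lesssim\nu^{K-4}$. On $[T,T+1]$ the two forces agree. Gronwall's inequality with $\|\grad V\|_\infty\lesssim1$ preserves the bound on $\|W\|_2$. As long as $\|W\|_\infty\leq1$, we have $\|\grad W\|_\infty\lesssim\nu^{-1}$, and therefore $\|W\|_\infty\lesssim\nu^{-1}\|W\|_2^{2/(d+2)}$. Taking $K$ large in terms of $k$ and $d$ completes the proof.
\end{proof}

\subsection{Returning to rest}

\begin{lem}\label{control}
Let $u_0\in H^\infty(\R^d)$ be divergence-free, with $\|u_0\|_X\leq\epsilon$ and $\epsilon$ small. There is a classical solution of \eqref{ns} with data $u_0$ whose force vanishes on $B(2)$ and near $t=0$, such that $\|u\|_{L_t^\infty X}+\|f\|_{L_t^\infty L_x^2}\leq\epsilon^{1/2}$. Both $u$ and $f$ vanish for $t\geq C/\log(1/\epsilon)$.
\end{lem}

\begin{proof}
Kovrijkine's form of the Logvinenko-Sereda theorem \cite{kov} gives
\[
\|g\|_2\leq e^{CN}\|g\|_{L^2(|x|\geq3)}
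\]
whenever $N\geq1$ and $\hat g$ is supported in $B(N)$. Let $\Pi_N$ be the orthogonal projection onto divergence-free fields with this frequency support. Fix a smooth $\chi\geq0$ that vanishes on $B(2)$ and equals $1$ for $|x|\geq3$. Fix also a nonzero $\theta\in C_c^\infty(0,1)$ with $\theta\geq0$.

For $g$ in the range of $\Pi_N$, consider the force $f=\theta(Nt)\chi e^{(1/N-t)\Delta}g$ in the Stokes system. The map
\[
g\mapsto\int_0^{1/N}\Pi_Ne^{(1/N-t)\Delta}f(t)\,dt
\]
is self-adjoint and bounded below by $e^{-CN}$. So we can choose $g$ to make $\Pi_N$ of the Stokes solution vanish at time $1/N$. Both this solution, in $X$, and $f$, in $L^2$, are bounded by $e^{C_1N}\|u_0\|_X$.

Now wait for a further time $C_2/N$, with $C_2\geq1$. The Stokes solution decays by a factor $e^{-C_2N/4}$. For the nonlinear correction, use Duhamel's formula and
\[
\|e^{t\Delta}\mathbb P\div(u\otimes u)\|_X\lesssim t^{-1/2}\|u\|_X^2,
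\]
where $\mathbb P$ is the Leray projection. If $N$ is large and $e^{C_1N}\|u_0\|_X$ is small, the nonlinear solution reaches a state $u_1$ with
\[
\|u_1\|_X\leq e^{(C_1-C_2/4)N}\|u_0\|_X+Ce^{2C_1N}\|u_0\|_X^2.
\]
Set $M=4C_1+4$ and $C_2=4(C_1+M)$. Then $\|u_0\|_X\leq e^{-MN}$ implies $\|u_1\|_X\leq e^{-3MN/2}$.

Iterate with $N_j=(3/2)^jM^{-1}\log(1/\epsilon)$. The total time is $O(1/N_0)$. During step $j$, the solution and the force are $O(e^{-3MN_j/4})$. By parabolic regularity on intervals of length comparable to $1/N_j$, each of their derivatives is $N_j^{O(1)}e^{-3MN_j/4}$ in $L^2$ for $j\geq1$. So both extend smoothly by zero.
\end{proof}

\section{Proof of Theorems \ref{blowupthm}--\ref{examplethm}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{regularitythm}]
Replacing $A$ by a fixed power of itself, we may assume that $A$ is large. Let $\mathcal G=\{t\leq T_1:M_q(t)\leq A^{1/2}\}$, which then contains the set in the hypothesis. Put $\lambda(t)=((T-t)/T_0)^{1/2}$.

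Suppose that $|u(t_1,x_1)|\geq\lambda(T_1)^{-1}$ at some point with $T-t_1\leq\lambda(T_1)^2$. For $t\in\mathcal G$, rescale $u$ around $(T,x_1)$ by $\lambda(t)$. The rescaled solution satisfies \eqref{H} on $\mathcal Q_*$, by the Calder\'on-Zygmund estimate for the pressure. It also has $\sup_{Q(1)}|u|\geq1$.

Let $s_1<\dots<s_n$ be points of $\mathcal G$ with $\lambda(s_{i+1})\leq e^{-2A_6}\lambda(s_i)$. Since $s_n\in\mathcal G$, there is $t'\in(s_n,T)$ with $\|u(t')\|_d\leq A$. For each $i<n$, Proposition \ref{trace} gives
\[
\int_{\lambda(s_i)\leq|x-x_1|\leq e^{A_6}\lambda(s_i)}|u(t',x)|^d\,dx\geq\exp(-\exp A_6).
\]
These annuli are disjoint, so $n-1\leq A^d\exp\exp(A_6)$. It follows that $\mathcal G$ has measure at most $\exp\exp(A_7)$ with respect to $dt/(T-t)$. This contradicts the hypothesis when $C$ is large, and proves the first assertion.

If $\|u\|_{L_t^\infty L_x^d}\leq A$, apply the first assertion with $q=3$, with any time of existence as $T$, and with $T-T_1=T\exp(-2\exp\exp(A^C))$. This gives the bound for $j=0$. The bounds on derivatives follow from the standard estimates for bounded mild solutions.
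\end{proof}

\begin{proof}[Proof of Theorem \ref{blowupthm}]
A bounded classical solution can be continued. So the hypothesis of Theorem \ref{regularitythm} fails for every $T_1<T_*$, which is \eqref{logmeasure}. If $M_q(t)\leq A$, then $M_q\leq2A$ on $[t,(t+T_*)/2]$, an interval of logarithmic measure $\log2$. By \eqref{logmeasure}, such times $t$ cannot accumulate at $T_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Suppose the averages are bounded along a sequence $t_k\uparrow0$. Decreasing $q$, we may assume $2<q\leq\min(3,2s)$. On $[t_1,0)\times B(1)$ write
\[
p=(-\Delta)^{-1}\div\div(1_{B(1)}u\otimes u)+p_2.
\]
Then $p_2$ is harmonic in $x$ and belongs to $L_t^{q/2}L_x^\infty$ on $B(1/2)$. After rescaling by $\lambda_k=(|t_k|/T_0)^{1/2}$, the contribution of $p_2$ to \eqref{H} on $\mathcal Q_*$ is $O(R_*^2\lambda_k^{2-4/q})$, which tends to zero.

So there is a fixed $A$ for which Proposition \ref{trace} applies at every sufficiently small scale $\lambda_k$. The counting argument in the proof of Theorem \ref{regularitythm}, with $L^d(B(1))$ in place of $L^d(\R^d)$, allows only boundedly many well-separated scales of this kind. This is a contradiction.
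\end{proof}

\begin{proof}[Proof of Theorem \ref{examplethm}]
Given $0<\epsilon<1/2$, we first construct a classical solution $(u,p,f)$ on $\R\times\R^d$ that vanishes for $t\notin[0,\epsilon]$ and satisfies $f=0$ on $B(2)$,
\begin{equation}\label{large}
\sup_{\R\times B(\epsilon)}|u|\geq\epsilon^{-1},
\end{equation}
and
\begin{multline}\label{small}
\|u\|_{L_t^\infty L_x^2}+\|\grad u\|_{L^2_{t,x}}+\|u\|_{L^3_{t,x}}+\|u\|_{L_t^{2-\epsilon}L_x^d}\\
+\|f\|_{L_t^1L_x^2}+\|p\|_{L^{3/2}(\R\times B(1/\epsilon))}\leq\epsilon.
\end{multline}
Throughout, $p=\Delta^{-1}\div(f-\div(u\otimes u))$.

Apply Proposition \ref{ring} with $\delta=\epsilon/2$ and $k=10$. Put $\ell=8/Z_a(T)\sim\nu^{1-\delta}$ and
\[
u(t,x)=\frac1{\nu\ell}U\Big(\frac t{\nu\ell^2}-1,\frac{x+4e_z}\ell\Big).
\]
This solves \eqref{ns} on a time interval of length $O(\nu\ell)$. Its force is supported within distance $O(\ell)$ of the points $\pm4e_z$. The ring passes within distance $O(\ell)$ of the origin, where $|u|\gtrsim(\nu\ell)^{-1}$. So \eqref{large} holds for small $\nu$.

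Let $E=\nu^{-2}\ell^{d-2}$. Since $d\geq5$ and $\delta<1/4$, we have $E\lesssim\nu^{1/4}$. By (i) and (ii) of Proposition \ref{ring}, the pressure of $U$ is bounded in $L^{3/2}(\R^d)$ at each time. Scaling and the energy identity give
\[
\|u\|_{L_t^\infty L_x^2}^2+\|\grad u\|_{L^2_{t,x}}^2+\|f\|_{L_t^1L_x^2}^2+\|u\|_{L^3_{t,x}}^3+\|p\|_{L^{3/2}_{t,x}}^{3/2}\lesssim E,
\]
and
\[
\int\|u\|_d^{2-\epsilon}dt\lesssim\nu^{\epsilon-2}\cdot\nu\ell\sim\nu^{\epsilon/2}.
\]
At the end of the interval, $\|u\|_X\leq\nu$. We continue the solution by Lemma \ref{control}. This takes time $O(1/\log\frac1\nu)$, and its contribution to \eqref{small} tends to zero with $\nu$. Taking $\nu$ small completes the construction.

Let $u_j$ be the solution just constructed with $\epsilon_j=2^{-j^2}$, and let $t_j=1-2^{-j}$. Define
\[
u(t)=\sum_{j\geq2}u_j(t-t_j),
\]
and define $p$ and $f$ in the same way. The summands have disjoint time supports, so the sum is a classical solution on $[0,1)$ with $u(t_j)=0$. Properties (i) and (ii) follow from \eqref{small} and \eqref{large}. Finally, let $0<q<2$ and $t\in[t_k,t_{k+1}]$ with $k$ large. By H\"older's inequality,
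\[
M_q(t)^q\leq2^{k+1}\sum_{j\geq k}\epsilon_j^q,
\]
which tends to zero as $k\to\infty$.
\end{proof}

\end{document}
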